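\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{testproblem}{Test Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\tol}{\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Convergence and Non-Convergence of Berger--Colella Mesh Refinement
for Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyse the adaptive mesh refinement algorithm of Berger and Colella,
including subcycling, averaging, refluxing and regridding, when it is built on a
monotone scheme for a scalar conservation law in any space dimension.
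We show that it need not converge to the entropy solution: however small the
Courant number, an inadmissible shock can persist at a coarse--fine interface.
We then prove that the refinement criterion restores convergence. Suppose that
jumps larger than a tolerance $\tol$ occur only inside the finest level, of mesh
width $h$. With piecewise constant interpolation the $L^1$-error is then
$O(h^{1/2}+\tol^{1/2})$ for split fluxes, which is sharp in both parameters, and
$O(h^{1/4}+\tol^{1/2})$ for Godunov's flux. For general interpolation we obtain
convergence if $\tol=o(h^{1/2})$. The bounds are uniform in the number of levels,
the coarsest mesh width and the regridding strategy.
\end{abstract}

\section{Introduction}

Solutions of hyperbolic conservation laws often require high resolution in only a
small part of the domain. The standard way of exploiting this on Cartesian grids
is the algorithm of Berger and Colella \cite{BC89}, which builds on \cite{BO84}
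and underlies widely used software \cite{BL98,AMReX}. Each level of a hierarchy of
grids is advanced with its own time step. Fine levels obtain boundary values by
interpolation from a provisional coarse step, and the coarse values are corrected
afterwards to restore conservation. On a single uniform grid, monotone schemes for
scalar equations converge to the entropy solution \cite{CM80} with order $1/2$
\cite{Kuz76}, and this order is optimal \cite{TT95}.

Much less is known for the hierarchy. Linear stability of a one-dimensional
interface was studied in \cite{Ber85}. The Lax--Wendroff type results in
\cite{Ber87,Ell07} identify limits under the assumption that they exist.
The nonlinear theory concerns other couplings of the levels. Osher and Sanders
\cite{OS83} freeze the coarse values during the fine steps and prove convergence in
one dimension; see \cite{Kir03,TW06} for related high resolution schemes.
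Adaptive multiresolution schemes were analysed in \cite{CKMP03}, with a global time
step and thresholds that are small compared to it, and in one dimension with local
time steps in \cite{CPT12}. These arguments do not carry over to the Berger--Colella
coupling, which is not monotone and can violate the maximum principle.
To our knowledge it has remained open whether this algorithm converges to the
entropy solution, even if the underlying scheme is monotone.

We study this question for the periodic problem
\begin{equation}\label{eq:cl}
\partial_t u+\nabla\cdot f(u)=0\quad\text{in }\T^d\times(0,\infty),\qquad
u(\cdot,0)=u_0\in L^\infty(\T^d)\cap BV(\T^d),
\end{equation}
where $\T^d=\R^d/\mathbb Z^d$ and $f\in C^2(\R;\R^d)$ has bounded first and second
derivatives. We denote the entropy solution \cite{Kru70} by $u$. It satisfies
$|u(t)|_{BV}\le|u_0|_{BV}$ and is Lipschitz continuous in time with values in $L^1$.

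The answer has two parts. Letting all mesh widths tend to zero is not sufficient.
We construct exact discrete solutions with two levels that converge to
entropy-violating shocks (Theorem~\ref{thm:neg}). This happens even for the plain
upwind scheme. On the other hand, the algorithm does converge if the finest mesh width
and the tolerance of the refinement criterion tend to zero, and the coarsest grid may
stay fixed (Theorem~\ref{thm:main}). For piecewise constant interpolation no relation
between these two parameters is needed. The reason is that the entropy produced at an
interface is smaller than the entropy dissipated next to it, as long as the second
derivative of the entropy varies slowly on the scale of the tolerance.
We treat first order monotone base schemes, refinement ratio two and a Courant number
below a dimensional constant. Second order base schemes, as used in the computations
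of \cite{BC89}, are not covered.

Section~\ref{sec:scheme} defines the algorithm and the refinement criterion.
Local entropy estimates are derived in Section~\ref{sec:entropy}, and the error is
bounded in Section~\ref{sec:error}. Section~\ref{sec:examples} contains the
counterexamples and an example showing sharpness.

\section{The Adaptive Scheme}\label{sec:scheme}

In this section we describe the algorithm and rewrite it as a finite volume scheme on
a partition of space-time.

\subsection{Grid Hierarchy}

Let $1/h_0$ be an integer. For $\ell=0,\dots,N$ the cells of level $\ell$ are the
cubes of the Cartesian grid of width $h_\ell=2^{-\ell}h_0$, and their time step is
$\tau_\ell=\lambda h_\ell$. We write $h=h_N$ and assume that the final time $T$ is a
multiple of $\tau_0$. By $mK$ we mean the cube concentric with $K$ and $m$ times as wide.

Level $\ell$ occupies a region $\Omega_\ell(t)$, with $\Omega_0=\T^d$. The region
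$\Omega_{\ell+1}(t)$ is a possibly empty union of cells of level $\ell$, and it may
change at multiples of $\tau_\ell$. A cell $K\subset\Omega_\ell$ of level $\ell$ is
\emph{covered} if $K\subset\Omega_{\ell+1}$, and a \emph{leaf} otherwise.
We impose proper nesting with a margin of two cells,
\begin{equation}\label{eq:nest}
5K\subset\Omega_\ell\quad\text{for every covered cell $K$ of level $\ell$}.
\end{equation}
Hence the levels of adjacent leaves differ by at most one. Moreover, if a leaf of
level $\ell$ has a covered neighbour $K'$, then all its neighbours lie in
$\Omega_\ell$ and all children of $K'$ are leaves.

\subsection{The Numerical Fluxes}

The numerical fluxes $g_i(a,b)$, $i=1,\dots,d$, are assumed to be nondecreasing in $a$,
nonincreasing in $b$ and $L$-Lipschitz in each argument, with $g_i(a,a)=f_i(a)$.
This implies $|f_i'|\le L$. We also require
\begin{equation}\label{eq:tri}
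\gamma_i(a,c)\le2\gamma_i(a,b)+2\gamma_i(b,c),\qquad
\gamma_i(a,b):=|g_i(a,b)-f_i(a)|+|g_i(a,b)-f_i(b)|.
\end{equation}
The fluxes are called \emph{split} if $g_i(a,b)=f_i^+(a)+f_i^-(b)$. Examples are the
upwind, Engquist--Osher and Lax--Friedrichs fluxes. The Kru\v zkov entropy fluxes and
their numerical counterparts \cite{CM80} are
\[
q_i^c(a)=\sgn(a-c)\big(f_i(a)-f_i(c)\big),\qquad
Q_i^c(a,b)=g_i(a\vee c,b\vee c)-g_i(a\wedge c,b\wedge c).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:flux}
Split fluxes and Godunov's flux satisfy \eqref{eq:tri}. Furthermore, let
$\varrho_i(a,b)$ be the maximum of $|f_i(\xi)-g_i(a,b)|$ over $\xi$ between $a$ and $b$.
Then, for $z\in\{a,b\}$ and all $c$,
\[
|Q_i^c(a,b)-q_i^c(z)|\le2\varrho_i(a,b),\qquad
\varrho_i(a,b)^2\le4L\int_a^b\big(f_i(\xi)-g_i(a,b)\big)\,d\xi .
\]
\end{lemma}

In Sections~\ref{sec:scheme}--\ref{sec:error} we assume the CFL condition
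\begin{equation}\label{eq:cfl}
\lambda L\le c_d ,
\end{equation}
where $c_d\le1/(8d)$ depends only on $d$ and is fixed in Section~\ref{sec:entropy}.

\subsection{The Coupling of the Levels}

One step on level $\ell$ consists of the following operations.
\begin{enumerate}
\item For every cell $K\subset\Omega_\ell$ of level $\ell$ compute the provisional value
\begin{equation}\label{eq:prov}
u_K^*=u_K-\lambda\sum_{i=1}^d\big(g_i(u_K,u_{K+h_\ell e_i})-g_i(u_{K-h_\ell e_i},u_K)\big).
\end{equation}
Neighbours outside $\Omega_\ell$ carry \emph{ghost values} supplied by level $\ell-1$.
\item If $\ell<N$, perform two steps on level $\ell+1$. The ghost values are
interpolated in space from the values $u_K$ in the first step, and from
$(u_K+u_K^*)/2$ in the second.
\item Give each covered cell the mean of its children. Update each leaf by
\eqref{eq:prov}, but replace the flux towards a covered neighbour by the mean of the
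$2^d$ fine fluxes used on that side in operation~2 (refluxing).
\end{enumerate}
Between steps the hierarchy may change. When leaves are merged, the new leaf receives
their mean value. When a leaf is subdivided, the new values are interpolated so that
its mean is kept. The computation starts from the cell averages of $u_0$ on the uniform
grid of level $N$, which are merged to form the initial hierarchy. We speak of
\emph{constant interpolation} if ghost cells and new cells take the value of the coarse
cell containing them.

A leaf $K$ and one of its time steps $I=[t,t+\tau_\ell)$ form a space-time cell
$Z=K\times I$. These cells partition $\T^d\times[0,T)$. Let $u_Z$ and $u_Z^+$ be the
values before and after the step. We set $u_h=u_Z$ on $Z$ and denote the final result
by $u_h(T)$. A \emph{face} $\sigma$ is the common lateral boundary of two cells
$Z,Z'$, and $|\sigma|>0$ is its $d$-dimensional measure. If $\sigma$ is normal to
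$e_i$ we write $f_\sigma=f_i$, $g_\sigma=g_i$ and so on. The sign $\nu_{Z,\sigma}=\pm1$
is positive if $e_i$ points out of $Z$. The algorithm then reads
\begin{equation}\label{eq:fv}
u_Z^+=u_Z-\frac1{|K|}\sum_{\sigma\subset\partial Z}|\sigma|\,\nu_{Z,\sigma}F_\sigma,
\qquad F_\sigma=g_\sigma(z_{Z,\sigma},z_{Z',\sigma})\quad\text{if }\nu_{Z,\sigma}=1 .
\end{equation}
Here $z_{Z,\sigma}$ is a ghost value if $Z$ is coarser than $Z'$, and
$z_{Z,\sigma}=u_Z$ otherwise. Note that
\begin{equation}\label{eq:geo}
\sum_{\sigma\subset\partial Z}|\sigma|=2d\lambda|K|,\qquad
\sum_{\sigma\subset\partial Z}|\sigma|\,\nu_{Z,\sigma}\,a_\sigma=0
\quad\text{for every vector }a\in\R^d .
\end{equation}

\subsection{The Refinement Criterion}

We formalise the usual practice of keeping large undivided differences inside the
finest level, surrounded by a buffer.

\begin{definition}\label{def:crit}
A \emph{core cell} is a cell $K\times I$ of level $N$ with $5K\subset\Omega_N$ during
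$I$. A \emph{core face} is a face between two core cells. A computation has
\emph{tolerance} $\tol\in(0,\infty)$ if $|u_Z-u_{Z'}|\le\tol$ across every non-core
face, and if each merging of leaves, including the initial one, changes the numerical
solution by at most $\tol$.
\end{definition}

The criterion involves only computed values, and it is void on the fully refined grid.
It can therefore always be met, if necessary by repeating a coarse step with more
refinement. Nothing else is assumed about the choice of the grids. The criterion implies
\begin{equation}\label{eq:init}
\|u_h(0)-u_0\|_{L^1}\le Ch|u_0|_{BV}+\tol .
\end{equation}
By \emph{general interpolation} we mean any procedure for which, with some $M\ge1$,
\begin{equation}\label{eq:interp}
|z_{Z,\sigma}-u_Z|\le M\tol,\quad\text{and subdivision changes the solution by at most }M\tol .
\end{equation}
Linear and slope-limited interpolation have this property when the values in their
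stencils differ by $O(\tol)$. For constant interpolation, \eqref{eq:interp} with $M=1$
follows from Definition~\ref{def:crit}. Indeed, the children of a covered neighbour of a
leaf $K$ are non-core leaves, so their values lie within $2\tol$ of $u_K$. Thus
$|u_K^*-u_K|\le4d\lambda L\tol\le\tol$.

\section{Entropy Estimates}\label{sec:entropy}

This section bounds the entropy production in a single cell. For a weight $w\ge0$ put
\[
\eta(a)=\int|a-c|\,w(c)\,dc,\qquad q_i=\int q_i^c\,w(c)\,dc,\qquad
Q_i=\int Q_i^c\,w(c)\,dc ,
\]
so that $\eta''=2w$ and $q_i'=\eta'f_i'$. Two weights will be used. The
\emph{quadratic entropy} has $w=1/2$ on a symmetric interval containing all arguments
that occur below, and $w=0$ elsewhere. On that interval $\eta(a)=a^2/2+\text{const}$.
The \emph{smoothed Kru\v zkov entropy} has $w(c)=e^{-|c-k|/\delta}/(2\delta)$ with
$k\in\R$ and $\delta\ge\tol$. It satisfies
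\begin{equation}\label{eq:eta}
0\le\eta(a)-|a-k|\le\delta,\qquad|\eta'|\le1,\qquad\eta''\le1/\delta,\qquad
\eta''(a)\le e^{|a-b|/\tol}\,\eta''(b).
\end{equation}
Let $Q_\sigma$ be evaluated at the same arguments as $F_\sigma$, and let
$\eta(a|b)=\eta(a)-\eta(b)-\eta'(b)(a-b)$. We define
\begin{align*}
R_Z&=|K|\big(\eta(u_Z^+)-\eta(u_Z)\big)+\sum_{\sigma\subset\partial Z}|\sigma|\,\nu_{Z,\sigma}Q_\sigma,\\
D_{Z,\sigma}(\xi)&=\nu_{Z,\sigma}\Big(q_\sigma(\xi)+\eta'(\xi)\big(F_\sigma-f_\sigma(\xi)\big)-Q_\sigma\Big).
\end{align*}
Differentiation gives
\begin{equation}\label{eq:Dprime}
D_{Z,\sigma}'(\xi)=\nu_{Z,\sigma}\,\eta''(\xi)\big(F_\sigma-f_\sigma(\xi)\big).
\end{equation}
The first lemma uses the classical decomposition of an update into three-point schemes,
cf.\ \cite{Tad84,CCL94}.

\begin{lemma}\label{lem:cell}
For every cell $Z$ and each of its faces, with $z=z_{Z,\sigma}$,
\begin{gather}
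R_Z=|K|\,\eta(u_Z^+|u_Z)-\sum_{\sigma\subset\partial Z}|\sigma|D_{Z,\sigma}(u_Z),\label{eq:R}\\
D_{Z,\sigma}(z)\ge2L\,\eta(v_\sigma|z)\ge0,\qquad
v_\sigma:=z-\frac{\nu_{Z,\sigma}}{2L}\big(F_\sigma-f_\sigma(z)\big).\label{eq:D}
\end{gather}
In a core cell $R_Z\le0$, and for the quadratic entropy even
$R_Z\le-\frac12\sum_\sigma|\sigma|D_{Z,\sigma}(u_Z)$.
\end{lemma}

\begin{proof}
By \eqref{eq:fv} and \eqref{eq:geo},
\begin{equation}\label{eq:incr}
|K|(u_Z^+-u_Z)=-\sum_\sigma|\sigma|\,\nu_{Z,\sigma}\big(F_\sigma-f_\sigma(u_Z)\big).
\end{equation}
Multiplying by $\eta'(u_Z)$ and using \eqref{eq:geo} for $q(u_Z)$ gives \eqref{eq:R}.

The map $H(x,y,y')=y-\frac1{2L}(g_i(y,y')-g_i(x,y))$ is nondecreasing in each argument
and fixes constants. Comparing its values at the arguments truncated by $c$ from below
and from above yields
\[
|H(x,y,y')-c|\le|y-c|-\tfrac1{2L}\big(Q_i^c(y,y')-Q_i^c(x,y)\big).
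\]
Let $F_\sigma=g_i(a,b)$. We insert $(a,a,b)$ if $\nu_{Z,\sigma}=1$ and $(a,b,b)$
otherwise. Integration against $w$ gives \eqref{eq:D}.

In a core cell $z_{Z,\sigma}=u_Z$ for all faces. With $\mu=4d\lambda L\le1/2$ and the
convex weights $\omega_\sigma=|\sigma|/(2d\lambda|K|)$, equation \eqref{eq:incr} becomes
$u_Z^+-u_Z=\mu\sum_\sigma\omega_\sigma(v_\sigma-u_Z)$. Convexity gives
\[
|K|\,\eta(u_Z^+|u_Z)\le|K|\,\mu\sum_\sigma\omega_\sigma\,\eta(v_\sigma|u_Z)
\le\sum_\sigma|\sigma|D_{Z,\sigma}(u_Z).
\]
For the quadratic entropy the first inequality holds with $\mu^2$ in place of $\mu$.
\end{proof}

Outside the core, $R_Z$ can be positive, because \eqref{eq:R} evaluates
$D_{Z,\sigma}$ at $u_Z$ while \eqref{eq:D} evaluates it at the ghost value.
For a non-core cell we set
\[
\psi_{Z,\sigma}=|F_\sigma-f_\sigma(z_{Z,\sigma})|,\qquad
Y_Z=\frac{\eta''(u_Z)}{L}\sum_{\sigma\subset\partial Z}|\sigma|\,\psi_{Z,\sigma}^2 .
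\]
Let $\N(Z)$ consist of $Z=K\times I$ and of the cells formed by the children of the
covered neighbours of $K$ during the first half of $I$. All these cells are non-core,
and each cell belongs to at most $2d+1$ of the sets $\N(Z)$.

\begin{lemma}\label{lem:interface}
Let $Z$ be a non-core cell, and let $c_d$ be sufficiently small.
\begin{itemize}
\item[(a)] For constant interpolation and tolerance $\tol$ there are $c_1,C_1>0$,
depending only on $d$, with
\[
R_Z\le-c_1Y_Z+C_1(\lambda L)^2\sum_{Z'\in\N(Z)}Y_{Z'} .
\]
For the quadratic entropy this holds without any tolerance.
\item[(b)] For general interpolation and tolerance $\tol$ we have
$R_Z\le C(d,M)\|\eta''\|_\infty\tol^2|K|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_\sigma=|z_{Z,\sigma}-u_Z|$ and abbreviate $\psi_\sigma=\psi_{Z,\sigma}$. Let $J$
be the smallest interval containing $u_Z$, $u_Z^+$ and all $z_{Z,\sigma}$ and $v_\sigma$.
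From \eqref{eq:Dprime}, \eqref{eq:D}, \eqref{eq:incr} and the Cauchy--Schwarz
inequality we get
\begin{align}
D_{Z,\sigma}(u_Z)&\ge\frac{\psi_\sigma^2}{4L}\min_J\eta''
-r_\sigma(\psi_\sigma+Lr_\sigma)\max_J\eta'',\label{eq:a1}\\
|K|\,\eta(u_Z^+|u_Z)&\le d\lambda\max_J\eta''\sum_\sigma|\sigma|(\psi_\sigma+Lr_\sigma)^2 .\label{eq:a2}
\end{align}
The tolerance and \eqref{eq:interp} give $r_\sigma\le M\tol$ and
$\psi_\sigma\le L(M+1)\tol$. Inserting this into \eqref{eq:R} proves (b).

In case (a) we have $M=1$, so $J$ has length at most $C\tol$. Also
$|u_{Z'}-u_Z|\le2\tol$ for $Z'\in\N(Z)$. By \eqref{eq:eta}, the values of $\eta''$ on $J$
and at these $u_{Z'}$ agree up to absolute constant factors. For the quadratic entropy
they are all equal. Young's inequality in \eqref{eq:a1}, together with \eqref{eq:a2},
gives for small $\lambda L$
\begin{equation}\label{eq:a3}
R_Z\le-c_1Y_Z+CL\,\eta''(u_Z)\sum_\sigma|\sigma|\,r_\sigma^2 .
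\end{equation}
If $K$ has no covered neighbour, all $r_\sigma$ vanish. Otherwise
$r_\sigma\le|u_K^*-u_K|/2$, and $r_\sigma=0$ on the faces belonging to the first fine step.

We subtract $f_i(u_K)$ from each flux in \eqref{eq:prov}. A neighbour which is a leaf
then contributes one of the $\psi_{Z,\sigma}$. Let $K'=K+h_\ell e_i$ be covered; the
opposite side is analogous. Since $u_{K'}$ is the mean of the values of the children and
$g_i$ is monotone, there is a child $K_2$ of $K'$ with
\[
|g_i(u_K,u_{K'})-f_i(u_K)|\le\gamma_i(u_K,u_{K_2}).
\]
If $K_2$ is adjacent to $K$, the right-hand side is the sum of the two quantities
$\psi$ on their common face in the first fine step. If not, one child $K_1$ lies between
them in direction $e_i$. By \eqref{eq:tri} the right-hand side is then at most
$2\gamma_i(u_K,u_{K_1})+2\gamma_i(u_{K_1},u_{K_2})$, which is twice a sum of four such
quantities. Hence
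\[
r_\sigma\le C\lambda\sum_{Z'\in\N(Z)}\sum_{\sigma'\subset\partial Z'}\psi_{Z',\sigma'} .
\]
The number of terms and the ratios $|\sigma|/|\sigma'|$ are bounded in terms of $d$.
Inserting this into \eqref{eq:a3} proves (a).
\end{proof}

We now fix $c_d$ such that, in addition,
\begin{equation}\label{eq:cd}
(2d+1)\,C_1c_d^2\le c_1 .
\end{equation}

\section{Estimating the Distance to the Entropy Solution}\label{sec:error}

We first sum the local estimates and then compare $u_h$ with $u$. From now on $C$ may
depend on $d$, $L$, $\lambda$, $M$, $T$, $\|f''\|_\infty$, $\|u_0\|_\infty$ and
$|u_0|_{BV}$, but on nothing else. We set $\beta=0$ for constant interpolation and
$\beta=1$ for general interpolation. The symbol $\bar\nabla$ denotes the space-time gradient.

Let $\tilde u_h(t)$ be the solution just before a regridding at time $t\in(0,T)$. It
differs from $u_h(t)$ only on disjoint cubes $P$, each of which is a new leaf formed by
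merging or an old leaf that was subdivided. Thus $P\times\{t\}$ is the bottom or the top
of a space-time cell. Summing over all such $(P,t)$ we define
\[
G(\varphi)=\sum_{(P,t)}\int_P\varphi(x,t)\big(\eta(u_h(x,t))-\eta(\tilde u_h(x,t))\big)\,dx .
\]
The mean over $P$ is preserved. Jensen's inequality for merging and Taylor's formula for
subdivision therefore give
\begin{equation}\label{eq:regrid}
\int_P\big(\eta(u_h)-\eta(\tilde u_h)\big)\,dx\le C\beta\|\eta''\|_\infty\tol^2|P| .
\end{equation}

The next lemma provides stability and a weak $BV$ estimate in the sense of \cite{CCL94}.
We write $\varrho_\sigma$ for the quantity of Lemma~\ref{lem:flux} at the arguments of $F_\sigma$.

\begin{lemma}\label{lem:stab}
For constant interpolation and any hierarchy satisfying \eqref{eq:nest},
\begin{equation}\label{eq:L2}
\|u_h(T)\|_{L^2}^2+\frac1{4L}\sum_{\sigma\text{ core}}|\sigma|\varrho_\sigma^2\le\|u_0\|_{L^2}^2 .
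\end{equation}
For general interpolation and tolerance $\tol$ the same holds with $C\tol^2/h$ added on the right.
\end{lemma}

\begin{proof}
We use the quadratic entropy. The fluxes $Q_\sigma$ cancel in the sum over all cells, so
\[
\tfrac12\|u_h(T)\|_{L^2}^2-\tfrac12\|u_h(0)\|_{L^2}^2=\sum_ZR_Z+G(1).
\]
On a core face with $F_\sigma=g_\sigma(a,b)$, formula \eqref{eq:Dprime} and
Lemma~\ref{lem:flux} give
\[
D_{Z,\sigma}(a)+D_{Z',\sigma}(b)=\int_a^b\big(f_\sigma(\xi)-F_\sigma\big)\,d\xi\ge\frac{\varrho_\sigma^2}{4L}.
\]
By Lemma~\ref{lem:cell} the core cells thus contribute at most
$-\frac1{8L}\sum_{\sigma\text{ core}}|\sigma|\varrho_\sigma^2$. The other cells and $G(1)$
contribute at most $C\beta\tol^2\sum_Z|K|\le C\beta\tol^2/h$, by
Lemma~\ref{lem:interface}, \eqref{eq:cd} and \eqref{eq:regrid}. Finally
$\|u_h(0)\|_{L^2}\le\|u_0\|_{L^2}$.
\end{proof}

For a smoothed Kru\v zkov entropy and a smooth $\varphi\ge0$ on $\T^d\times[0,T]$ let
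\[
\mathcal I(k,\varphi)=\Big[\int_{\T^d}\eta(u_h)\varphi\,dx\Big]_{t=0}^{t=T}
-\int_0^T\!\!\int_{\T^d}\big(\eta(u_h)\partial_t\varphi+q(u_h)\cdot\nabla\varphi\big)\,dx\,dt .
\]

\begin{lemma}\label{lem:weak}
If the computation has tolerance $\tol$, then
\[
\mathcal I(k,\varphi)\le C\Big(\tol\|\bar\nabla\varphi\|_{L^1}
+\beta\frac{\tol^2}{\delta h}\|\varphi\|_{L^1}+S_1\Big),\qquad
S_1=\sum_{\sigma\text{ core}}\varrho_\sigma\int_{Z\cup Z'}|\bar\nabla\varphi| ,
\]
where $Z,Z'$ are the cells adjacent to $\sigma$. For split fluxes $S_1$ may be replaced by
\[
S_2=h\sum_{K\times I}\big|u_h|_{K\times I}-k\big|\int_{3K\times I}|\bar\nabla^2\varphi| ,
\]
where the sum runs over the uniform space-time grid of level $N$.
\end{lemma}

\begin{proof}
Let $\varphi_\Sigma$ denote the mean of $\varphi$ over a set $\Sigma$, with the exception
that $\varphi_Z$ denotes the mean over the top of $Z$. If each of $\Sigma,\Sigma'$ is the
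top, the bottom or a face of $Z$, the trace and Poincar\'e inequalities give, after scaling,
\begin{equation}\label{eq:trace}
\int_\Sigma|\varphi-\varphi_{\Sigma'}|\le C\int_Z|\bar\nabla\varphi|,\qquad
\int_\Sigma\varphi\le C\int_Z\big(h^{-1}\varphi+|\bar\nabla\varphi|\big).
\end{equation}
We integrate by parts in each cell, insert the definition of $R_Z$ and use
\eqref{eq:geo}. This yields the identity
\[
\mathcal I(k,\varphi)=\sum_Z\varphi_ZR_Z+G(\varphi)+S,\qquad
S=\sum_Z\sum_{\sigma\subset\partial Z}|\sigma|\,\nu_{Z,\sigma}(\varphi_\sigma-\varphi_Z)\big(Q_\sigma-q_\sigma(u_Z)\big).
\]
We treat the three terms in turn, using $\tol^2/\delta\le\tol$.

In the first term the core cells contribute a nonpositive amount. For general
interpolation the other cells are handled by Lemma~\ref{lem:interface}(b) and
\eqref{eq:trace}. For constant interpolation, Lemma~\ref{lem:interface}(a) and
\eqref{eq:cd} give
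\[
\sum_Z\varphi_ZR_Z\le C\sum_{Z\text{ non-core}}\ \sum_{Z'\in\N(Z)}|\varphi_Z-\varphi_{Z'}|\,Y_{Z'} .
\]
Here $Y_{Z'}\le C|K|\tol^2/\delta\le C\tol|K|$, and $Z'$ is reached from $Z$ within
$\N(Z)$ by crossing at most two faces. By \eqref{eq:trace} the sum is at most
$C\tol\|\bar\nabla\varphi\|_{L^1}$.

In $G(\varphi)$ we replace $\varphi$ by its mean over $P\times\{t\}$. Since
$|\eta(u_h)-\eta(\tilde u_h)|\le M\tol$, this costs at most
$C\tol\|\bar\nabla\varphi\|_{L^1}$. The remainder is bounded as claimed by
\eqref{eq:regrid} and \eqref{eq:trace}.

On non-core faces $|Q_\sigma-q_\sigma(u_Z)|\le C\tol$, so they contribute at most
$C\tol\|\bar\nabla\varphi\|_{L^1}$ to $|S|$. By Lemma~\ref{lem:flux} and \eqref{eq:trace}
the core faces contribute at most $CS_1$. This proves the first assertion.

Now let the fluxes be split. Let $S^*$ be the sum $S$ formed on the uniform space-time
grid of level $N$, with $Q_\sigma$ evaluated at the values of $u_h$ on both sides. The
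terms belonging to core faces are the same in $S$ and $S^*$. Across all other faces of the
uniform grid $u_h$ jumps by at most $\tol$. Hence
$|S-S^*|\le C\tol\|\bar\nabla\varphi\|_{L^1}$. We have $Q_i(a,b)=Q_i^+(a)+Q_i^-(b)$ with
$L$-Lipschitz functions $Q_i^\pm$. If $Z,Z'$ are the cells before and behind $\sigma$,
with values $a,b$, then
\[
S^*=\sum_\sigma|\sigma|\Big((\varphi_\sigma-\varphi_Z)\big(Q^-_\sigma(b)-Q^-_\sigma(a)\big)
+(\varphi_\sigma-\varphi_{Z'})\big(Q^+_\sigma(b)-Q^+_\sigma(a)\big)\Big).
\]
We subtract the constants $Q_i^\pm(k)$ and sum by parts along each periodic grid line.
The factor multiplying $Q_i^\pm(u_h|_{K\times I})-Q_i^\pm(k)$ is then $|\sigma|$ times a
difference of two means of $\varphi(\cdot+he_i,\cdot)-\varphi$. By \eqref{eq:trace} it is
bounded by $Ch\int_{3K\times I}|\bar\nabla^2\varphi|$. Thus $|S^*|\le CS_2$.
\end{proof}

We can now state the error estimate.

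\begin{theorem}\label{thm:main}
Assume \eqref{eq:nest}, \eqref{eq:tri} and \eqref{eq:cfl}, and let the computation have
tolerance $\tol$. Put $\alpha=1/2$ for split fluxes and $\alpha=1/4$ otherwise, and let
\[
\mathcal E=\|u_h(T)-u(T)\|_{L^1(\T^d)}+\|u_h-u\|_{L^1(\T^d\times(0,T))}.
\]
There is a constant $C$, independent of $N$, $h_0$ and the regions $\Omega_\ell(t)$, such
that the following holds for $h,\tol\le1/C$.
\begin{itemize}
\item[(a)] For constant interpolation, $\mathcal E\le C\big(h^\alpha+\tol^{1/2}\big)$.
\item[(b)] For general interpolation and $\tol\le h^{1/2}$,
$\mathcal E\le C\big(h^\alpha+\tol h^{-1/2}\big)$.
\end{itemize}
\end{theorem}

\begin{remark}
For split fluxes neither exponent in (a) can be improved. For $h$ this follows from the
fully refined grid \cite{TT95}, and for $\tol$ from Test Problem~\ref{tp:sharp}. We do not
claim that $\alpha=1/4$ or the restriction on $\tol$ in (b) is optimal.
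\end{remark}

Together with Lemma~\ref{lem:flux} the theorem has the following consequence.

\begin{corollary}
With the Godunov, Engquist--Osher or Lax--Friedrichs flux, $u_h$ converges to the entropy
solution as $h\to0$, provided that $\tol\to0$ for constant interpolation and
$\tol=o(h^{1/2})$ for general interpolation. With the last two fluxes and $\tol=O(h)$ the
error is $O(h^{1/2})$, as on the uniform finest grid.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We double the variables \cite{Kru70,Kuz76}. As in \cite{CG96,BP98}, only the variation of
the exact solution enters. We choose $\delta=\tol$ in case (a) and $\delta=\tol h^{-1/2}$
in case (b). In both cases $\delta\ge\tol$ and $\beta\tol^2/(\delta h)\le\delta$.

Write $\eta(a;k)$ and $q(a;k)$ to display the centre of the smoothed Kru\v zkov entropy.
Then $\eta(a;k)=\eta(k;a)$ and
\[
\partial_k\big(q(a;k)-q(k;a)\big)=\int\sgn(k+c-a)\big(f'(k+c)-f'(k)\big)\frac{e^{-|c|/\delta}}{2\delta}\,dc .
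\]
Hence
\begin{equation}\label{eq:sym}
k\mapsto q(a;k)-q(k;a)\quad\text{is Lipschitz with constant }\delta\|f''\|_\infty .
\end{equation}
Let $h\le\eps\le1/4$, and let $\rho_\eps\ge0$ be a standard mollifier with compact support
in $\{|y|<\eps\}\times(0,\eps)$. Put $\varphi=\chi(t)\rho_\eps(y-x,s-t)$, where
$\chi(t)=T-t$ or $\chi(t)=1$. Define $E(t)=\|u_h(t)-u(t)\|_{L^1}$ and
\[
\tilde E(t)=\iiint\eta\big(u_h(x,t);u(y,s)\big)\rho_\eps(y-x,s-t)\,dy\,ds\,dx .
\]
By \eqref{eq:eta} and the regularity of $u$ we have $|\tilde E-E|\le C(\eps+\delta)$.

We integrate $\mathcal I(u(y,s),\varphi)$ over $(y,s)$. We also take the entropy inequality
for $u$ in the variables $(y,s)$, with centre $u_h(x,t)$ and test function $\varphi$, and
integrate it over $(x,t)\in\T^d\times(0,T)$. It has no boundary terms, since $\varphi$ has
compact support in $s>0$. Because $(\partial_t+\partial_s)\varphi=\chi'\rho_\eps$ and
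$\nabla_x\varphi=-\nabla_y\varphi$, the two together give
\[
\big[\chi\tilde E\big]_0^T-\int_0^T\chi'\tilde E\,dt
+\int\big(q(u_h;u)-q(u;u_h)\big)\cdot\nabla_y\varphi
\le\iint\mathcal I(u(y,s),\varphi)\,dy\,ds ,
\]
where the third term is integrated over all four variables. Integration by parts in $y$ and
\eqref{eq:sym} bound its modulus by $C\delta|u_0|_{BV}$. Lemma~\ref{lem:weak} and
\eqref{eq:init} now lead to
\begin{equation}\label{eq:kuz}
\chi(T)E(T)-\int_0^T\chi'E\,dt\le C\Big(\eps+\delta+\frac\tol\eps+\iint S_j\,dy\,ds\Big),
\end{equation}
with $j=1$ in general and $j=2$ for split fluxes.

By Lemma~\ref{lem:stab} and $\sum_{\sigma\text{ core}}|\sigma|\le C/h$,
\[
\iint S_1\,dy\,ds\le\frac{Ch}\eps\sum_{\sigma\text{ core}}|\sigma|\varrho_\sigma\le\frac{Ch^{1/2}}\eps .
\]
With $\eps=h^{1/4}+\tol^{1/2}$ the two choices of $\chi$ give
$\mathcal E\le C(h^{1/4}+\tol^{1/2}+\delta)$.

In $S_2$ we have $|\bar\nabla^2\varphi|\le C\eps^{-d-3}$, and only cells within distance
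$C\eps$ of $(y,s)$ contribute. The triangle inequality and the regularity of $u$ yield
\[
\iint S_2\,dy\,ds\le\frac{Ch}{\eps^2}\Big(\eps+\int_0^TE\,dt\Big).
\]
Take $\eps=Ah^{1/2}+\tol^{1/2}$ with a large constant $A$. For $\chi=T-t$ the integral of
$E$ can then be absorbed in the left-hand side of \eqref{eq:kuz}, so that
$\int_0^TE\,dt\le C(\eps+\delta)$. The choice $\chi=1$ gives the same bound for $E(T)$.

In all cases we have shown $\mathcal E\le C(h^\alpha+\tol^{1/2}+\delta)$. This is (a), and
(b) follows from $2\tol^{1/2}\le h^{1/2}+\tol h^{-1/2}$.
\end{proof}

\section{Exact Discrete Solutions}\label{sec:examples}

The test problems in this section are solved analytically. The first three prove that the
tolerance cannot be kept fixed, and the last one shows that its exponent in
Theorem~\ref{thm:main}(a) is sharp.

\subsection{Convergence to Inadmissible Shocks}

\begin{theorem}\label{thm:neg}
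Consider the algorithm with two levels and
\begin{itemize}
\item[(i)] $d=1$, Godunov's flux and linear interpolation, or
\item[(ii)] $d=1$, the Engquist--Osher flux and constant interpolation, or
\item[(iii)] $d=2$, the upwind flux and constant interpolation.
\end{itemize}
For every $\tol>0$ there is a smooth flux function with the following property. Whenever
$0<\lambda L\le1/4$, there are a piecewise constant $u_0$, a time $T>0$ and computations of
tolerance $\tol$ on time-independent hierarchies with $h_0\to0$, such that
$\|u_h(0)-u_0\|_{L^1}=O(h)$ but
\[
\liminf_{h\to0}\|u_h-u\|_{L^1(\T^d\times(0,T))}>0 .
\]
\end{theorem}

The three cases share the following setting. Let $\zeta=x$ for $d=1$ and $\zeta=x_1-x_2$
for $d=2$, taken modulo one. For states $U<W$ to be chosen, let $u_0=W$ for $0<\zeta<1/4$
and $u_0=U$ elsewhere. Let $h_0=2^{-j}$ with $j$ large and $T=\lambda/16$. We refine the
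coarse cells whose centres satisfy $0<\zeta<1/2$.

The influence of the jump at $\zeta=1/4$ advances by one fine cell per fine step, so it does
not reach an interface before time $T$. Near this jump the algorithm is the monotone scheme
on a uniform grid and keeps its values in $[U,W]$. It therefore suffices to find values in
$[U,W]$ for the cells next to the interface $\zeta=0$ which, continued by $U$ and $W$ on
the two sides, are reproduced after one coarse step. Then $u_h$ converges near $\zeta=0$ to
the stationary jump from $U$ to $W$.

In each example the flux normal to this jump has the same value $\kappa>0$ at $U$ and $W$,
and it vanishes at some $k\in(U,W)$. The Kru\v zkov entropy flux with this $k$ increases by
$2\kappa$ across the jump. Thus the limit is not an entropy solution. Finally, all jumps of
$u_h$ are at most $W-U$. Replacing $f(u)$ by $af(u/a)$ multiplies the solutions by $a$ and
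leaves $L$ unchanged, so any tolerance is attained.

In the first two problems
\[
f(u)=2+3u-u^3\quad\text{on }[-2,2],
\]
extended smoothly, so that $L\ge9$. This function has a local minimum $f(-1)=0$ and a local
maximum $f(1)=4$. For $\kappa\in[0,2]$ let $U\in[-\sqrt3,-1]$ and $W\in[\sqrt3,2]$ be the
solutions of $f=\kappa$.

\begin{testproblem}[Godunov's flux, linear interpolation]
Let all coarse leaves carry $U$ and all fine cells $W$. The provisional coarse flux at the
interface is $\min_{[U,W]}f=0$, so the provisional values on its two sides are
$U+\lambda\kappa$ and $W-\lambda\kappa$. Linear interpolation between the coarse cell
centres has the weights $3/4$ and $1/4$. Both ghost values $z$ therefore tend to $-1/4$ as
$\kappa\to0$. Since $f(-1/4)>0$, for small $\kappa>0$ both fine fluxes at the interface
equal $\min_{[z,W]}f=\kappa$. All other fluxes in \eqref{eq:fv} equal $\kappa$ as well, so
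the state is stationary. This proves case (i).
\end{testproblem}

\begin{testproblem}[Engquist--Osher flux, constant interpolation]\label{tp:eo}
Here $f^+(u)=f\big((-1)\vee u\wedge1\big)$ and $f^-=f-f^+$. Let $y\in[1,W]$ solve
\[
y-\lambda\big(\kappa+4-f(y)\big)=1 .
\]
The left-hand side is strictly increasing in $y$. It equals $1-\lambda\kappa$ at $y=1$ and
$W-4\lambda>1$ at $y=W$. Hence $y$ exists and depends continuously on $\kappa$.

Let the coarse leaves carry $U$, the first fine cell $y$ and the other fine cells $W$. We
have $g(U,U)=\kappa$ and $g(a,W)=\kappa$ for $a\in[1,W]$. The first fine flux at the interface
is $F_0=g(U,y)=f(y)-4$, so the first fine step changes $y$ into $1$. The provisional coarse
step sees the mean $(y+W)/2$, and the second ghost value is
\[
z=U+\frac\lambda2\Big(\kappa+4-f\big(\tfrac{y+W}2\big)\Big)\le U+2\lambda<0 .
\]
The second flux is $F_1=g(z,1)=f^+(z)$. Both cells at the interface return to their initial
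values exactly if
\[
\Phi(\kappa):=F_0+F_1-2\kappa=0 .
\]
For $\kappa=0$ we have $U=-1$, $y=1$, $W=2$ and $z=-1+7\lambda/16$, so $\Phi(0)>0$. On the
other hand $\Phi(2)\le f^+(z)-4<0$. Thus $\Phi$ has a zero $\kappa\in(0,2)$, which proves
case (ii).

The data with $\kappa=0$ also show that the maximum principle fails. They lie in $[-1,2]$,
but after one coarse step the leaf at the interface carries $-1-\lambda F_1/2<-1$.
\end{testproblem}

\begin{testproblem}[Upwind flux on a staircase]
Let $f=(p,m)$ with smooth nondecreasing components and $g_i(a,b)=f_i(a)$. This flux agrees
with those of Godunov and Engquist--Osher. Choose $p=0$ on $(-\infty,0]$, $p>0$ on
$(0,\infty)$ and $p=1$ on $[1,\infty)$. Choose $m=0$ on $[0,1]$ and strictly increasing
outside this interval, with $m(6)=1$. For small $\kappa>0$ define $U<0$ and $W\in(4,6)$ by
$m(U)=-\kappa$ and $m(W)=1-\kappa$. The normal flux $p-m$ equals $\kappa$ at $U$ and $W$
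and vanishes at $0$.

The coarse cells $(i,j)$ with $i\le j$ are leaves and carry $U$. In each covered cell
$(i+1,i)$ let the lower left, upper left and upper right children carry $a$, $b$ and $c$,
independently of $i$. All other fine cells carry $W$. They keep this value as long as
$a,c\ge1$, and a fine step then reads
\begin{align*}
a&\mapsto a-\lambda\big(m(a)+\kappa-F\big),\\
b&\mapsto b-\lambda\big(p(b)+m(b)-F-m(a)\big),\\
c&\mapsto c-\lambda\big(m(c)+\kappa-p(b)\big),
\end{align*}
where $F\in[0,1]$ is $p$ of the ghost value. In the first fine step $F=p(U)=0$. If also
$b\ge0$, the mean $\bar u$ of the covered cell is at least $3/2$. The second ghost value
$U+\frac\lambda2(\kappa+m(\bar u))$ then exceeds $\lambda m(3/2)/4$ for small $\kappa$.
Hence in the second fine step
\[
F\ge F_*:=p\big(\lambda m(3/2)/4\big)>0 .
\]
Let, in addition, $\kappa\le\min\{F_*/3,\ p(\lambda F_*/2)\}$, and start from a point
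$(a,b,c)$ in
\[
X=[1+2\lambda\kappa,W]\times[\lambda F_*,W]\times[1,W].
\]
The maps $\xi\mapsto\xi-\lambda m(\xi)$ and $\xi\mapsto\xi-\lambda(p+m)(\xi)$ have slope at
least $1/2$, and they fix $1$ and $0$ respectively. After the first fine step we therefore
have $a\ge1$, $b\ge\lambda F_*/2$ and $c\ge1$. After the second we have
$a\ge1+\lambda(F_*-\kappa)\ge1+2\lambda\kappa$, $b\ge\lambda F_*$ and $c\ge1$. The upper
bound $W$ is preserved by monotonicity. So the two fine steps map $X$ continuously into
itself, and Brouwer's theorem provides a fixed point.

It remains to check the leaves $(i,i)$. After refluxing, the fluxes between the diagonals
$i-j=0$ and $i-j=1$ cancel. The net inflow into these two diagonals, per period, is
proportional to $p(U)-m(U)-1+m(W)=0$. At the fixed point the mass of the second diagonal
is reproduced, hence so is the value $U$ on the first. This proves case (iii) and completes
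the proof of Theorem~\ref{thm:neg}.
\end{testproblem}

\subsection{Sharpness in the Tolerance}

\begin{testproblem}[Linear advection]\label{tp:sharp}
Let $d=1$, $f(u)=u$, $g(a,b)=a$ and $T=\lambda<1$. For an integer $n\ge2$ take
$u_0(x)=n^{-1}\sin(2\pi nx)$, whose variation is $4$. Let $h_0=n^{-2}$ and
$\Omega_1=\emptyset$, with $N\ge1$ arbitrary. The upwind scheme does not increase the
largest jump, so the computation has tolerance $\tol=2\pi n^{-2}$. Each of the $n^2$ steps
multiplies $\|u_h\|_{L^2}^2$ by $1-4\lambda(1-\lambda)\sin^2(\pi/n)$. Therefore
\[
\|u_h(T)\|_{L^2}\le e^{-8\lambda(1-\lambda)}\|u(T)\|_{L^2},
\]
and the $L^2$-error is at least $c/n$ with $c=c(\lambda)>0$. The maximum error is at most
$2/n$. Hence the $L^1$-error is at least $c^2/(2n)$, which is a fixed multiple of
$\tol^{1/2}$, however small $h$ is.
\end{testproblem}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
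We omit the index $i$. For a split flux $\gamma(a,b)=|f^+(a)-f^+(b)|+|f^-(a)-f^-(b)|$,
which obeys the triangle inequality.

For Godunov's flux, the numbers $f(a)$, $g(a,b)$, $f(b)$, $g(b,c)$, $f(c)$ lie in an
interval of length $\gamma(a,b)+\gamma(b,c)$. It suffices to show that $g(a,c)$ lies in
the same interval. Let $a\le c$; the other case is symmetric. Then
$g(a,c)=\min_{[a,c]}f\le f(a)$. Moreover $g(a,c)\ge\min\{g(a,b),g(b,c)\}$. This is an
equality for $b\in[a,c]$ and follows from monotonicity otherwise.

For the second part let $a\le b$, the other case again being symmetric, and put $F=g(a,b)$.
By monotonicity $F\le g(\xi,\xi')\le f(\xi)\le F+\varrho$ whenever $a\le\xi\le\xi'\le b$.
For $c\in[a,b]$ both $|Q^c(a,b)|$ and $|q^c(z)|$ are therefore at most $\varrho$. For
$c\notin[a,b]$ we have $|Q^c(a,b)-q^c(z)|=|F-f(z)|\le\varrho$. Finally
$\varrho\le L(b-a)$, and $f-F$ is nonnegative and $L$-Lipschitz on $[a,b]$. Thus
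$f-F\ge\varrho/2$ on a subinterval of length $\varrho/(2L)$, which gives the last inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber85} M.~J. Berger. Stability of interfaces with mesh refinement.
\emph{Math. Comp.}, 45:301--318, 1985.

\bibitem{Ber87} M.~J. Berger. On conservation at grid interfaces.
\emph{SIAM J. Numer. Anal.}, 24:967--984, 1987.

\bibitem{BC89} M.~J. Berger and P.~Colella. Local adaptive mesh refinement for shock
hydrodynamics. \emph{J. Comput. Phys.}, 82:64--84, 1989.

\bibitem{BL98} M.~J. Berger and R.~J. LeVeque. Adaptive mesh refinement using
wave-propagation algorithms for hyperbolic systems.
\emph{SIAM J. Numer. Anal.}, 35:2298--2316, 1998.

\bibitem{BO84} M.~J. Berger and J.~Oliger. Adaptive mesh refinement for hyperbolic
partial differential equations. \emph{J. Comput. Phys.}, 53:484--512, 1984.

\bibitem{BP98} F.~Bouchut and B.~Perthame. Kru\v zkov's estimates for scalar conservation
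laws revisited. \emph{Trans. Amer. Math. Soc.}, 350:2847--2870, 1998.

\bibitem{CCL94} B.~Cockburn, F.~Coquel, and P.~G. LeFloch. An error estimate for finite
volume methods for multidimensional conservation laws. \emph{Math. Comp.}, 63:77--103, 1994.

\bibitem{CG96} B.~Cockburn and P.-A. Gremaud. A priori error estimates for numerical methods
for scalar conservation laws. Part I: The general approach.
\emph{Math. Comp.}, 65:533--573, 1996.

\bibitem{CKMP03} A.~Cohen, S.~M. Kaber, S.~M\"uller, and M.~Postel. Fully adaptive
multiresolution finite volume schemes for conservation laws.
\emph{Math. Comp.}, 72:183--225, 2003.

\bibitem{CPT12} F.~Coquel, M.~Postel, and Q.-H. Tran. Convergence of time--space adaptive
algorithms for nonlinear conservation laws. \emph{IMA J. Numer. Anal.}, 32:1440--1483, 2012.

\bibitem{CM80} M.~G. Crandall and A.~Majda. Monotone difference approximations for scalar
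conservation laws. \emph{Math. Comp.}, 34:1--21, 1980.

\bibitem{Ell07} V.~Elling. A Lax--Wendroff type theorem for unstructured quasi-uniform
grids. \emph{Math. Comp.}, 76:251--272, 2007.

\bibitem{Kir03} R.~Kirby. On the convergence of high resolution methods with multiple time
scales for hyperbolic conservation laws. \emph{Math. Comp.}, 72:1239--1250, 2003.

\bibitem{Kru70} S.~N. Kru\v zkov. First order quasilinear equations in several independent
variables. \emph{Math. USSR-Sb.}, 10:217--243, 1970.

\bibitem{Kuz76} N.~N. Kuznetsov. Accuracy of some approximate methods for computing the weak
solutions of a first-order quasi-linear equation.
\emph{USSR Comput. Math. Math. Phys.}, 16(6):105--119, 1976.

\bibitem{OS83} S.~Osher and R.~Sanders. Numerical approximations to nonlinear conservation
laws with locally varying time and space grids. \emph{Math. Comp.}, 41:321--336, 1983.

\bibitem{Tad84} E.~Tadmor. Numerical viscosity and the entropy condition for conservative
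difference schemes. \emph{Math. Comp.}, 43:369--381, 1984.

\bibitem{TW06} H.~Tang and G.~Warnecke. High resolution schemes for conservation laws and
convection-diffusion equations with varying time and space grids.
\emph{J. Comput. Math.}, 24:121--140, 2006.

\bibitem{TT95} T.~Tang and Z.-H. Teng. The sharpness of Kuznetsov's $O(\sqrt{\Delta x})$
$L^1$-error estimate for monotone difference schemes. \emph{Math. Comp.}, 64:581--589, 1995.

\bibitem{AMReX} W.~Zhang et al. AMReX: a framework for block-structured adaptive mesh
refinement. \emph{J. Open Source Softw.}, 4(37):1370, 2019.

\end{thebibliography}
\end{document}
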